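\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\OM}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Wf}{\mathfrak W}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\title{Stein structures on Milnor fibers and oriented matroids}
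\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a Stein domain with a free cyclic group action to every simple oriented matroid on an ordered ground set. It is glued from cotangent bundles indexed by topes, and it is homotopy equivalent to the combinatorial Milnor fiber of M\"ucksch and Yoshinaga. For every real realization, it is Stein deformation equivalent to the closed Milnor fiber, and the group action corresponds to the geometric monodromy. Hence the oriented matroid determines the Milnor fiber up to equivariant Stein deformation and exact symplectomorphism, and its boundary up to equivariant contactomorphism. This holds in every rank and for arbitrary multiplicities.
\end{abstract}

\keywords{Milnor fiber, oriented matroid, Stein domain, Weinstein structure, monodromy}
\subjclass[2020]{32S55, 52C40, 32Q28, 32S22, 53D35}
\maketitle

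\section{Introduction}

Let $\Ac$ be an essential arrangement of linear hyperplanes in $\RR^{d+1}$, $d\ge1$, with defining forms $\alpha_0,\dots,\alpha_n$. For positive integers $m=(m_0,\dots,m_n)$ with sum $|m|$, the polynomial $Q=\prod\alpha_e^{m_e}$ restricts to a fiber bundle
\[
Q:\Xf\to\CC^\times
\]
on the complexified complement, the \emph{Milnor fibration} \cite{Mil}. The \emph{Milnor fiber} $\Ff=Q^{-1}(1)$ is a smooth affine variety, and the \emph{geometric monodromy} acts on it by multiplication with $e^{2\pi i/|m|}$. Its intersection $\overline\Ff$ with a large ball about the origin is the \emph{closed Milnor fiber}. This is a Stein domain, so it has an exact symplectic form and a contact boundary.

The oriented matroid $\OM$ of $\Ac$ determines the homotopy type of $\Xf$ by Salvetti \cite{Sal}, and its homeomorphism type by Bj\"orner and Ziegler \cite{BZ}. M\"ucksch and Yoshinaga \cite{MY} constructed from $\OM$ a finite regular cell complex $\wt\Ff(\OM)$ and proved that it is homotopy equivalent to $\Ff$ when $Q$ is reduced. For finer comparisons the standard tool is Randell's isotopy theorem \cite{Ran}, which needs a path of arrangements. An oriented matroid does not supply such a path, since its realization space can be disconnected \cite{Mn}.

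On the symplectic side, Lee, Li, Liu and Mak \cite{LLLM} studied Weinstein structures and Fukaya categories for complements of simple real affine arrangements. In rank three, pseudoline arrangements are known to give symplectic line arrangements \cite{RS} and Stein fillings \cite{PS}. Milnor fibers of topological line arrangements are studied in \cite{Sug}.

In this paper we replace the cell complex of \cite{MY} by a Stein domain, and homotopy equivalence by equivariant Stein deformation equivalence. To every simple oriented matroid $\OM$ on $\{0,\dots,n\}$, realizable or not, we associate a Stein domain $\Wf(\OM,m)$ with a free action of $\ZZ/|m|$ (Definition \ref{def:fiber}). For $m=(1,\dots,1)$ it is homotopy equivalent to $\wt\Ff(\OM)$ (Theorem \ref{thm:homotopy}).

Our main result is Theorem \ref{thm:main}: \emph{for every realization of $\OM$, the closed Milnor fiber with its monodromy is Stein deformation equivalent to $\Wf(\OM,m)$.} Consequently $\OM$ and $m$ determine the Stein deformation type of $\overline\Ff$, the exact symplectic manifold $\Ff$ and the contact manifold $\partial\overline\Ff$, each with its monodromy, as well as the smooth Milnor fibration (Corollary \ref{cor:main}). The topological content of this corollary is close to \cite{BZ}. To our knowledge, the Stein, symplectic and contact statements are new.

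The construction has two parts. First we thicken the pseudohyperplanes of the decone to slabs of different widths. The boundaries of these slabs have normal crossings, and their smooth type depends only on the ordered oriented matroid. Then we glue one cotangent bundle for each tope, using translations which become infinite inside the slabs. The gluing pattern is that of the Salvetti complex. For a general theory of Weinstein manifolds assembled from cotangent bundles see \cite{AEN}; we do not use it here.

\medskip\noindent
Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:walls} constructs the system of slabs, and Section \ref{sec:weinstein} attaches a Weinstein domain to it. Section \ref{sec:fiber} compares this domain with the combinatorial and the geometric Milnor fiber. Section \ref{sec:conclusion} discusses sharpness and what remains open.

\section{Preliminaries}\label{sec:prelim}

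\subsection{Oriented matroids and the Salvetti complex}

We use the terminology of \cite{BLSWZ}. Throughout, $\OM$ is a simple oriented matroid of rank $d+1\ge2$ on the ordered set $E=\{0,\dots,n\}$, with covector poset $\Lc$. Put $\Lc^+=\{\sigma\in\Lc\mid\sigma_0=+\}$, and let $\Tc$ be the set of topes \emph{in $\Lc^+$}. We identify the signs $\pm$ with $\pm1$ and write $S(T,T')=\{e\mid T_e\ne T'_e\}$. The order complex of $\Lc\setminus\{0\}$ is a PL $d$-sphere, in which each element defines a pseudosphere with contractible open sides \cite[Thms.~4.3.3, 5.2.1]{BLSWZ}.

The \emph{Salvetti complex} $\Sc$ has a cell $(\sigma,T)$ for each tope $T$ of $\OM$ and each covector $\sigma\le T$. Here $(\sigma,T)\le(\tau,R)$ if $\sigma\ge\tau$ and $\sigma\circ R=T$. The cells with $\sigma\in\Lc^+$ form a subcomplex $\Sc^+$. Restriction to an element $e$ maps $\Sc$ to the Salvetti complex of rank one, a circle. Let $\nu_e\in H^1(\Sc;\ZZ)$ be the pullback of a fixed generator.

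\begin{lemma}\label{lem:cover}
The complex $\wt\Ff(\OM)$ is homotopy equivalent to the $\ZZ/(n+1)$-cover of $\Sc^+$ classified by $\nu_1+\dots+\nu_n$.
\end{lemma}

\begin{proof}
By \cite[\S4]{MY}, $\wt\Ff(\OM)$ is the homotopy fiber of a map $|\Sc|\to S^1$ which sends every directed edge to a positively directed half circle. Restriction to $e$ does the same to the edges crossing $e$, and collapses the other edges. Hence $\wt\Ff(\OM)$ is homotopy equivalent to the infinite cyclic cover classified by $\nu_0+\dots+\nu_n$.

Delucchi and Falk \cite[\S4]{DF} construct a homotopy equivalence $S^1\times|\Sc^+|\to|\Sc|$ which is homotopic to the inclusion on $|\Sc^+|$. In their model of $\Sc$ by pairs of topes, the factor $S^1$ is the loop through $(T,T),(-T,T),(-T,-T),(T,-T)$. With a suitable orientation, every $\nu_e$ has value $1$ on this loop. Also $\nu_0$ vanishes on $\Sc^+$. So the infinite cyclic cover of $S^1\times|\Sc^+|$ is the product of $\RR$ with the stated cover.
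\end{proof}

\subsection{Smoothings of PL manifolds}

A \emph{smoothing} of a PL manifold $X$ is a smooth structure for which the identity is a piecewise differentiable (PD) homeomorphism. A \emph{concordance} is a smoothing of $X\times[0,1]$ which is a product near both ends. It is \emph{constant} over an open subset of $X$ if it is a product there. The following facts hold in all dimensions.

\begin{theorem}[Cairns, Hirsch, Mazur, Munkres; see \cite{HM}]\label{thm:HM}
Let $X$ be a PL manifold without boundary and $C\subseteq X$ a closed subpolyhedron.
\begin{enumerate}[(i)]
\item Let $D$ be an open cube. A smoothing of $X\times D$ which is a product near $C\times D$ is concordant to a product smoothing, by a concordance constant near $C\times D$.
\item Let $\alpha$ be a smoothing of $X$, and let $O$ be an open neighborhood of a closed set $C'$. A concordance starting at $\alpha|_O$ and constant near $C\cap O$ agrees near $C'$ with a concordance starting at $\alpha$ and constant near $C\cup(X\setminus O)$.
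\item Let $\Gamma$ be a concordance starting at $\alpha$ and constant near $C$. Then the identity is PD isotopic, relative to $X\times0$ and a neighborhood of $C\times[0,1]$, to a diffeomorphism $X_\alpha\times[0,1]\to(X\times[0,1])_\Gamma$.
\item If $X$ is contractible, it has a smoothing, unique up to concordance.
\end{enumerate}
\end{theorem}

We also use Whitehead's theorems \cite[\S\S9--10]{Mun}. A smooth triangulation given near a closed set extends, after shrinking the neighborhood, and fine secant approximations of a PD embedding are PL embeddings.

\subsection{Weinstein and Stein domains}

A function $\phi$ is \emph{Lyapunov} for a vector field $Z$ if $d\phi(Z)\ge c(|Z|^2+|d\phi|^2)$ for some $c>0$. A \emph{Weinstein domain} is a compact manifold $W$ with a $1$-form $\lambda$ and a Morse function $\phi$ such that $d\lambda$ is symplectic, $\partial W$ is the maximal level set of $\phi$ and is regular, and $\phi$ is Lyapunov for the \emph{Liouville field} $Z$ defined by $\iota_Zd\lambda=\lambda$. In homotopies, birth--death critical points are allowed. For fixed $\lambda$ the possible functions $\phi$ form a convex set, so we may omit $\phi$ from the notation.

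A \emph{Stein domain} is a Weinstein domain with a complex structure $J$ such that $\phi$ is strictly plurisubharmonic and $\lambda=-d\phi\circ J$. Then $Z$ is the gradient of $\phi$ for the K\"ahler metric $d\lambda(\cdot,J\cdot)$. Two Weinstein, respectively Stein, domains are \emph{deformation equivalent} if after a diffeomorphism they are joined by a path of such structures.

\begin{theorem}[Cieliebak--Eliashberg {\cite[Thms.~1.1, 13.9, 15.2]{CE}}]\label{thm:CE}
Every Weinstein structure on a domain is homotopic to one underlying a Stein structure. Two Stein structures with homotopic Weinstein structures are homotopic as Stein structures.
\end{theorem}

Call a function \emph{tame} if it is definable in the o-minimal structure $\RR_{\exp}$ \cite{Wil}. Semialgebraic functions are tame, and so are the usual smooth cutoff functions built from $e^{-1/s}$.

\begin{lemma}\label{lem:tame}
Let $U$ be a smooth complex affine variety. Large sublevel sets of smooth, tame, exhausting, strictly plurisubharmonic functions on $U$ are all Stein deformation equivalent, through an isotopy in $U$.
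\end{lemma}

\begin{proof}
For two such functions put $\phi_t=(1-t)\phi_0+t\phi_1$. Suppose that the critical points of the $\phi_t$, $t\in[0,1]$, do not lie in a common compact set. Curve selection \cite{vdD} gives a tame curve $(z(s),t(s))$ with $z(s)\to\infty$ and $d\phi_{t(s)}(z(s))=0$. Both functions $\phi_i(z(s))$ tend to infinity, so by o-minimality both eventually have positive derivative. This is a contradiction. For large $c$, the domains $\{\phi_t\le c\}$ give the deformation, after a small generic perturbation of the functions.
\end{proof}

We call any of these domains \emph{the Stein domain of $U$}.

\section{The wall system of an oriented matroid}\label{sec:walls}

\begin{definition}
A \emph{wall system} is a compact smooth $d$-manifold with corners $N$, with embedded facets, together with continuous functions $f_1,\dots,f_n:N\to\RR$. We require that $f_e$ is a smooth submersion near the \emph{wall} $\{|f_e|=1\}$, and that walls and facets together have normal crossings. The set $N_e=\{|f_e|\le1\}$ is the \emph{slab} of $e$. An \emph{isomorphism} is a diffeomorphism preserving each of the sets $\{f_e\ge1\}$ and $\{f_e\le-1\}$.
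\end{definition}

Consider the union of the cones in $\RR^E$ spanned by chains of nonzero covectors. This is the real Bergman fan of $\OM$ \cite{Cel}. A point $x$ lies in it if and only if, for each $s>0$, the signs of the coordinates with $|x_e|\ge s$, completed by zeros, form a covector. So the fan is preserved when one odd nondecreasing function is applied to all coordinates. Its slice
\[
P=\{x\text{ in the fan}\mid x_0=1\}
\]
is a PL $d$-manifold. It is homeomorphic to an open side of the pseudosphere of $0$, hence contractible.

Fix \emph{levels}
\begin{equation}\label{eq:levels}
R_1>\dots>R_n>1>r_1>\dots>r_n>0,
\end{equation}
and put $N=\{x\in P\mid |x_e|\le R_e\text{ for all }e\ge1\}$ and $f_e=x_e/r_e$. List the $2n$ numbers $R_e,r_e$ as $s_j$, with corresponding elements $e(j)$, and set
\[
\Sigma_j=\{x\in P\mid |x_{e(j)}|=s_j\},\qquad \Sigma_I=\bigcap_{j\in I}\Sigma_j,\qquad\Sigma_\emptyset=P.
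\]
The signs of the functions $x_{e(j)}\pm s_j$ divide $N$ into \emph{faces}. Another choice of levels changes these data only by a coordinatewise PL homeomorphism.

Fix also PL isotopies $\theta_j^t$, $|t|\le\varepsilon$, of $\RR$ through odd homeomorphisms, with $\theta_j^0=\mathrm{id}$ and $\theta_j^t(s_j)=s_j+t$. We take their supports disjoint from each other and from $\pm1$. These choices are made once and for all, independently of $\OM$. Acting on all coordinates, the $\theta_j^t$ preserve $P$, and they commute for different $j$. They give compatible \emph{collars}
\[
\Sigma_I\times(-\varepsilon,\varepsilon)^I\to P,\qquad (x,t)\mapsto\Bigl(\prod_{j\in I}\theta_j^{t_j}\Bigr)(x).
\]
These are open PL embeddings, and $t_j=|x_{e(j)}|-s_j$ on their images. In particular each $\Sigma_I$ is a PL manifold.

Call a smoothing of a neighborhood of $N$ \emph{adapted} if, in these collars, it is a product near $\Sigma_I\times0$ for every $I$. An adapted smoothing makes $N$ a wall system.

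\begin{theorem}\label{thm:smoothing}
Adapted smoothings exist, and any two give isomorphic wall systems.
\end{theorem}

\begin{proof}
We work near the compact set $N$ and shrink neighborhoods when necessary. Small neighborhoods of the form $\{|x_e|<R_e+\varepsilon'\ \forall e\}$ are contractible. Indeed, like $P$, they deformation retract onto $\{x\in P\mid|x_e|\le1\ \forall e\}$ by truncating coordinates.

Start with a smoothing from Theorem \ref{thm:HM}(iv). Suppose that it is a product along all $\Sigma_I$ with $|I|>k$, and let $|I|=k$. By compatibility of the collars, for a small cube $D$ the smoothing of $\Sigma_I\times D$ is a product near the smaller strata. By (i) and (ii) we can make it a product along all of $\Sigma_I$. The change is supported near $\Sigma_I$ and away from the smaller strata, so the changes for different $I$ of size $k$ can be given disjoint supports. Downward induction on $k$ proves existence.

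Two adapted smoothings $\alpha,\alpha'$ are joined by a concordance $\Gamma$, by (iv). Apply the preceding induction to the strata $\Sigma_I\times[0,1]$, relative to both ends. Thus we may assume that $\Gamma$ is adapted.

Suppose that $\Gamma$ is constant near all $\Sigma_I$ with $|I|>k$, and let $|I|=k$. Apply (iii) to $\Sigma_I\times[0,1]$, relative to the smaller strata, to get an isotopy $g_s$, $s\in[0,1]$. In collar coordinates put
\[
g(y,t)=(g_{\rho(t)}(y),t),
\]
where $\rho$ is a PL function of $\max_j|t_j|$ with small support, equal to $1$ near $0$. Extend $g$ by the identity. It preserves all faces. It also commutes with the collars near each stratum, because $\rho$ is locally independent of $t_j$ near $\{t_j=0\}$. Hence $g^*\Gamma$ is adapted, and it is constant near $\Sigma_I$.

Continue down to $k=0$, where we take $g=g_1$. The composite of these maps restricts at the end $1$ to a face preserving diffeomorphism $N_\alpha\to N_{\alpha'}$.
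\end{proof}

We denote this wall system by $N(\OM)$.

Now let $\Ac$ realize $\OM$. Identify $\{\alpha_0=1\}$ with $\RR^d$, and let $a_e$ be the restriction of $\alpha_e$ for $e\ge1$. For a choice of levels put
\[
N(\Ac)=\{x\in\RR^d\mid|a_e(x)|\le R_e\ \forall e\},\qquad f_e=a_e/r_e.
\]
The levels are \emph{well separated} if all ratios of consecutive positive numbers in \eqref{eq:levels} are sufficiently large, depending on the forms $\alpha_e$.

\begin{proposition}\label{prop:linear}
For well separated levels, $N(\Ac)$ is a wall system isomorphic to $N(\OM)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first find a face preserving PL homeomorphism $N\to N(\Ac)$. For this we may use the same levels on both sides. Choose a vector $v_\sigma\in\RR^{d+1}$ with sign vector $\sigma$ for each nonzero covector. The map $\Phi:\sigma\mapsto v_\sigma$, extended linearly on cones, is a homeomorphism from the fan to $\RR^{d+1}$. Put $x_e^t=(1-t)x_e+t\,\alpha_e\circ\Phi$ for $t\in[0,1]$.

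On a maximal cone, with coordinates $u_0,\dots,u_d\ge0$, we have $|x_e^t|=\sum_iw_{ei}^tu_i$. The zero pattern of $(w^t_{ei})$ is independent of $t$, and its nonzero entries lie in a fixed interval $[C^{-1},C]$. Assume that the ratios in \eqref{eq:levels} exceed $(d+1)C^2$.

Consider a point satisfying $x_0^t=1$ and some of the equations $|x^t_{e(j)}|=s_j$. For each of these equations, say $|x_e^t|=s$, choose $i(e)$ with $w^t_{e,i(e)}u_{i(e)}\ge s/(d+1)$. If $|x_f^t|=s'<s$ is another of the equations, then $w^t_{f,i(e)}=0$, since otherwise $s'\ge s/((d+1)C^2)$. So the matrix $(w^t_{f,i(e)})$ is triangular with nonzero diagonal, and all $u_{i(e)}$ are positive. The equations are therefore independent on the smallest face of the cone containing the point.

It follows that the hyperplanes $a_{e(j)}=\pm s_j$ have normal crossings. It also follows that the polytopal complex cut out in the compact set $\{x_0^t=1,\ |x_e^t|\le R_e\}$ by the cones and these equations has a combinatorial type independent of $t$. Comparing $t=0$ and $t=1$ gives the homeomorphism. In particular, the closed faces of $N$ are PL balls.

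\textbf{Step 2.} Choose compatible smooth collars for the hyperplanes $a_{e(j)}=\pm s_j$ near $N(\Ac)$. We construct a face preserving PD homeomorphism which intertwines the collars, over neighborhoods of successive skeleta of $N$. Near the vertices it is prescribed by the collars.

Let $\sigma$ be a closed face, let $\sigma'$ be the corresponding polytope, and suppose that the map is given near $\partial\sigma$. It triangulates $\sigma'$ smoothly near its boundary. Extend this to a smooth triangulation of $\sigma'$, which is a PL ball by secant approximation. A PL homeomorphism between boundary collars of two PL balls extends by coning. So the map extends over $\sigma$, and the collars extend it to a neighborhood of $\sigma$.

The smooth structure of $\RR^d$ now pulls back to an adapted smoothing.
\end{proof}

Two realizations can also be compared directly, using only Step 1. The argument is a variant of the generalized Birch theorem of M\"uller and Regensburger \cite{MR}. For a single simple polytope, the existence of such a diffeomorphism is due to Wiemeler \cite{Wie} and Davis \cite{Dav}.

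\begin{lemma}\label{lem:birch}
If $\Ac$ and $\Ac'$ realize $\OM$ and the levels are well separated for both, then there is a face preserving real analytic diffeomorphism $N(\Ac)\to N(\Ac')$.
\end{lemma}

\begin{proof}
Let $l_i$ be the $4n$ functions $a_{e(j)}\pm s_j$, and let $L\subseteq\RR^{4n}$ be the image of the linear part of $l=(l_i)$. Define $l'$ and $L'$ likewise. Then $L$ and $L'$ have the same sign vectors.

Let $\sigma,\sigma'$ be corresponding open faces, $I=\{i\mid l_i|_\sigma=0\}$, and $L_I=\{v\in L\mid v_i=0\ \forall i\in I\}$. Define
\[
\mu':\sigma'\to L_I^*,\qquad\mu'(x')(v)=\sum_{i\notin I}\frac{v_i}{l'_i(x')}.
\]
For distinct points $x'_0\in\sigma'$ and $x'_1\in\overline{\sigma'}$, choose $v\in L_I$ with the signs of $l'(x'_1)-l'(x'_0)$. Then $\mu'(\cdot)(v)$ has negative derivative along the segment from $x'_0$ to $x'_1$. If $x'_1\in\partial\sigma'$, it tends to $-\infty$ along every sequence converging to $x'_1$. So $\mu'$ is a proper injective immersion, hence a diffeomorphism. The same holds for the map $\mu:\sigma\to L_I^*$ defined with $l$. The maps $\mu'^{-1}\mu$ combine to a bijection $x\mapsto x'$.

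This bijection is characterized by the existence of $u\in L^\perp$ with
\[
1+u_il_i(x)>0,\qquad l'_i(x')=\frac{l_i(x)}{1+u_il_i(x)}\quad\text{for all }i.
\]
Regard the condition that the right hand side lies in $l'(\RR^d)$ as an equation for $u$. Its linearization is the map $L^\perp\to\RR^{4n}/L'$, $w\mapsto-(l'_i(x')^2w_i)_i$. If $w$ is in the kernel, some vector of $L$ has the signs of $(l'_i(x')^2w_i)_i$. Orthogonality forces $w_i=0$ for $i\notin I$, and normal crossings then force $w=0$. By the implicit function theorem, $x\mapsto x'$ is analytic. The same argument applies to the inverse, given by $l_i=l'_i/(1-u_il'_i)$.
\end{proof}

\section{The Weinstein domain of a wall system}\label{sec:weinstein}

In this section $N$ is any wall system, with a Riemannian metric, and $e$ ranges over $1,\dots,n$. The flow of a vector field $\eta$ is denoted by $\eta^s$.

Call a vector field $\eta$ on $N$ \emph{admissible} if it points strictly into $N_e$ along the wall of $e$, points strictly out of $N$ along each facet, and has a Lyapunov function $h$ which is Morse. In paths we allow birth--death points.

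\begin{lemma}\label{lem:admissible}
Admissible vector fields exist, and any two are joined by a path.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of walls and facets. By normal crossings there is a field $v$ with the required directions along $\Sigma$. Let $k$ be a sum of smooth step functions, one for each wall and facet, increasing in the required direction. If the steps are thin, then $dk(v)\ge0$ everywhere and $dk(v)>0$ on $\Sigma$. Perturb $k$ to a Morse function, and patch its gradient with $v$ near $\Sigma$. This proves existence.

Given $(\eta_0,h_0)$ and $(\eta_1,h_1)$, choose the steps thin enough for both fields, so that $h_i+Ck$ is Lyapunov for $\eta_i$ for all $C\ge0$. For large $C$, the function $(1-t)h_0+th_1+Ck$ increases strictly along $(1-t)\eta_0+t\eta_1$ near $\Sigma$. Make this path of functions generic, keeping its ends, and patch with gradients as before. At each end, join the resulting field linearly to $\eta_i$.
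\end{proof}

Fix an admissible $\eta$. Its backward flow is defined for all times, and a backward orbit which leaves a slab never returns. Let
\[
H_e=\{x\in N\mid\eta^{-s}(x)\in N_e\text{ for all }s\ge0\}.
\]
This set is closed. For $x\notin H_e$ put $\sgn_e(x)=\pm1$ according as the backward orbit ends in $\{f_e>1\}$ or in $\{f_e<-1\}$. For $x\in N_e\setminus H_e$, let $\tau_e(x)\ge0$ be the time at which the backward orbit meets the wall of $e$. The function $\tau_e$ is smooth and tends to infinity at $H_e$.

Fix a smooth function $\gamma$ with $\gamma(s)=0$ for $s\le0$ and $\gamma(s)=e^s$ for $s\ge1$. For a parameter $\kappa\ge1$ put
\[
\xi=\eta/\kappa,\qquad G_e=\sgn_e\cdot\,\gamma(\kappa\tau_e),\qquad b_e=\xi G_e-G_e,
\]
where $G_e=0$ outside $N_e$. Then $G_e$ is smooth on $N\setminus H_e$. The function $b_e$ is supported in $\{0\le\tau_e\le1/\kappa\}$, so it extends smoothly to $N$ and vanishes near the zeros of $\eta$.

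Choose $C\ge1$, independent of $\kappa$, with $|\nabla\xi|\le C/\kappa$ and $\sum_e|db_e|\le C\kappa$. Let $b$ be a signed sum of some of the $b_e$. If $\kappa\ge4C$, then covectors $p$ along an orbit of $\xi$ satisfy
\begin{equation}\label{eq:growth}
\dot p=p-(\nabla\xi)^*p+db\ \text{ and }\ |p|\ge4C\kappa
\quad\Longrightarrow\quad\tfrac{d}{ds}|p|\ge\tfrac12|p|.
\end{equation}

\begin{lemma}\label{lem:blowup}
There is $\kappa_0\ge4C$ with the following property. If $\kappa\ge\kappa_0$ and $G=\sum_{e\in S}\pm G_e$, then $|dG(x)|\to\infty$ as $x$ approaches $H_S=\bigcup_{e\in S}H_e$. This holds uniformly for compact families of admissible fields.
\end{lemma}

\begin{proof}
On the wall of $e$, the form $d\tau_e$ is a nonzero multiple of $df_e$. By normal crossings and compactness, there are $\varepsilon,c>0$ such that
\[
\Bigl|\sum t_e\,d\tau_e(x)\Bigr|\ge c\max|t_e|
\]
whenever the sum runs over elements with $x\in N_e$ and $\tau_e(x)\le\varepsilon$. Choose $s_0\ge1$ with $ce^{s_0}\ge4C$, and put $\kappa_0=\max(4C,s_0/\varepsilon)$.

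For $x\notin H_S$ near $H_S$, let $s$ be the largest of the numbers $\kappa\tau_e(x)$ with $e\in S$ and $x\in N_e$. It tends to infinity as $x$ approaches $H_S$. At $x'=\xi^{s_0-s}(x)$ the corresponding maximum is $s_0$, so
\[
|dG(x')|=\kappa\Bigl|\sum\pm\gamma'(\kappa\tau_e)\,d\tau_e\Bigr|\ge c\kappa e^{s_0}\ge4C\kappa.
\]
Differentiating $\xi G=G+b$ shows that $dG$ solves the equation in \eqref{eq:growth}. Hence $|dG(x)|\ge4C\kappa\,e^{(s-s_0)/2}$. All constants can be chosen uniformly in compact families.
\end{proof}

\begin{definition}\label{def:Y}
Let $\kappa\ge\kappa_0$. Take a copy $Y_T$ of the cotangent bundle of $N$ for each $T\in\Tc$. Let $Y$ be their union, where $(x,p)\in Y_T$ is identified with $(x,p')\in Y_{T'}$ if
\begin{equation}\label{eq:glue}
x\notin H_{S(T,T')}\quad\text{and}\quad p-p'=2\sum_{e\in S(T,T')}T_e\,dG_e(x).
\end{equation}
On $Y_T$ put
\begin{equation}\label{eq:lambda}
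\lambda=-p\,dx+d\Bigl(p(\xi)-\sum_eT_eb_e\Bigr).
\end{equation}
Let $\nu_e\in H^1(Y;\ZZ)$ be the class of the \v Cech cocycle $\nu_e(T,T')$ which equals $(T_e-T'_e)/2$ over $\{\sgn_e=-1\}$ and is zero elsewhere.
\end{definition}

Condition \eqref{eq:glue} is an equivalence relation. Its graph is closed by Lemma \ref{lem:blowup}, so $Y$ is a Hausdorff manifold with corners. The forms \eqref{eq:lambda} agree on overlaps because $b_e=\xi G_e-G_e$, and $d\lambda=\sum dx_i\wedge dp_i$. In the chart $Y_T$, the Liouville field $Z$ covers $\xi$ and moves $p$ by the equation in \eqref{eq:growth}, with $b=\sum T_eb_e$.

Thus the backward flow of $Z$ is defined for all times. The zeros of $Z$ are the points $(x,0)\in Y_T$ with $\eta(x)=0$. Every backward orbit converges to one of them: its projection converges to a zero of $\eta$, near which $b=0$ and the backward flow contracts $p$.

A \emph{core domain} is a compact smooth domain in the interior of $Y$ which contains all zeros of $Z$ in its interior and along whose boundary $Z$ points strictly outward.

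\begin{lemma}\label{lem:core}
Core domains exist, and any two are isotopic through core domains. Each is a Weinstein domain and a deformation retract of $Y$.
\end{lemma}

\begin{proof}
Let $D$ be the union of the disc bundles $\{|p|\le4C\kappa\}\subseteq Y_T$. It is compact, and $Z^{-s}(D)$ lies in its interior for $s>0$ by \eqref{eq:growth}. Choose a smooth $f:Y\to[0,1]$ which is $0$ on $Z^{-4}(D)$ and $1$ outside $Z^{-3}(D)$. The function
\[
F(y)=\int_0^\infty f(Z^{-s}(y))\,ds
\]
is smooth and satisfies $ZF=f$. It is at most $1$ on $Z^{-3}(D)$ and at least $3$ outside the interior of $D$. So $\{F\le2\}$ is a core domain.

Every backward orbit starting outside a core domain $W$ crosses $\partial W$ exactly once, transversally. This gives the deformation retraction. It also gives the isotopy between two core domains, after flowing one into the other.

It remains to find a Lyapunov function. Let $\Lambda=\bigcap_{s\ge0}Z^{-s}(W)$. The fiber of $Y$ over a zero of $\eta$ is a finite disjoint union of vector spaces, on which the flow is linear and expanding. So the compact invariant set $\Lambda$ meets this fiber only in zeros of $Z$. Put
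\[
\phi=C'h(x)+\sum_a\rho_a|p|^2,
\]
where $a$ runs over the zeros of $Z$, and $\rho_a$ is a cutoff function with small support in a chart, equal to $1$ near $a$. Near each $a$, the function $\phi$ is Lyapunov and has the same type of critical point as $h$, that is, Morse or birth--death. On the rest of $\Lambda$, the function $\xi h$ has a positive lower bound. So for large $C'$, $\phi$ is Lyapunov near $\Lambda$.

Subtract a constant so that $\phi<0$ on $W$. The flow identifies $W\setminus\Lambda$ with $\partial W\times(-\infty,0]$; let $s$ be the second coordinate. Replace $\phi$ by $\rho(s)\phi+q(s)$. Here $\rho$ decreases from $1$ to $0$ within the region where $\phi$ is Lyapunov. The function $q$ is nondecreasing, vanishes near $-\infty$, and has positive derivative on the closure of $\{\rho<1\}$. The result is Lyapunov on $W$ and constant on $\partial W$.
\end{proof}

\begin{theorem}\label{thm:invariance}
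The deformation class of a core domain, together with the classes $\nu_e$, depends only on $\Tc$ and on the isomorphism type of the wall system.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:admissible} and \ref{lem:blowup}, two choices of $(\eta,\kappa)$ are joined by a path: increase $\kappa$, move $\eta$, and decrease $\kappa$. By uniformity in Lemma \ref{lem:blowup}, the spaces $Y_t$ along this path form a Hausdorff manifold which submerses onto the parameter interval. The classes $\nu_e$ are defined on this total space.

Let $W$ be a core domain of $Y_{t_0}$, and trivialize the submersion near $W$. The zeros of all the $Z_t$ form a compact set. So $W$ is a core domain of $Y_t$ for $t$ near $t_0$. Near the zeros of $Z_{t_0}$, the Lyapunov function constructed above is $C'h_{t_0}+|p|^2$ plus a constant. Replace $h_{t_0}$ by $h_t$ there and cut off the difference. For $t$ near $t_0$ this gives Lyapunov functions for $Z_t$, hence a Weinstein homotopy on $W$.

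Cover the path by finitely many such intervals, passing from one to the next at parameters where $h_t$ is Morse. At these parameters the choice of core domain is immaterial by Lemma \ref{lem:core}.
\end{proof}

We write $W(N)$ for this Weinstein domain.

\section{The Stein Milnor fiber of an oriented matroid}\label{sec:fiber}

\begin{definition}\label{def:fiber}
Give $W(N(\OM))$ a Stein structure by Theorem \ref{thm:CE}. The \emph{Stein Milnor fiber} $\Wf(\OM,m)$ is its $\ZZ/|m|$-cover defined as follows: over $Y_T\cap Y_{T'}$, sheet $j$ of $Y_T$ is glued to sheet $j'$ of $Y_{T'}$ if
\[
j-j'=\sum_{e\ge1}m_e\nu_e(T,T').
\]
Its \emph{monodromy} is the deck transformation $j\mapsto j+1$.
\end{definition}

By Theorems \ref{thm:smoothing}, \ref{thm:invariance} and \ref{thm:CE}, this Stein domain of complex dimension $d$ is well defined up to equivariant Stein deformation.

\begin{theorem}\label{thm:homotopy}
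For every $\OM$, the domain $W(N(\OM))$ is homotopy equivalent to $\Sc^+$, compatibly with the classes $\nu_e$. In particular, $\Wf(\OM,(1,\dots,1))$ is homotopy equivalent to $\wt\Ff(\OM)$.
\end{theorem}

\begin{proof}
The complex $\Sc^+$ is covered by the subcomplexes $\Sc_T=\{(\sigma,\sigma\circ T)\mid\sigma\in\Lc^+\}$, $T\in\Tc$. Take a nonempty subset of $\Tc$, and let $S$ be the set of elements on which its members do not all agree. The intersection of the corresponding $\Sc_T$ is dual to the poset $\{\sigma\in\Lc^+\mid\sigma_e\ne0\ \forall e\in S\}$, whose order complex is
\[
D_S=\{x\in P\mid|x_e|\le1\ \forall e,\ \ |x_e|=1\ \forall e\in S\}.
\]
The intersection of the corresponding $Y_T$ is an affine bundle over $N\setminus H_S$.

Both inclusions
\[
D_S\subseteq\{x\in N\mid|x_e|\ge r_e\ \forall e\in S\}\subseteq N\setminus H_S
\]
are homotopy equivalences. For the second, use the backward flow of $\eta$. For the first, apply to all coordinates the odd extension of $s\mapsto(1-t)s+t\min(1,s/r_n)$, for $0\le t\le1$. This homotopy preserves both sets and ends in $D_S$.

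The inclusions and bundle projections are natural in the chosen subset of $\Tc$. So the homotopy colimits of the two covers are equivalent, and $Y\simeq|\Sc^+|$. On $\Sc^+$, the cocycle $\nu_e(T,T')$ is pulled back from the cover of the rank one circle by its two edges, where it represents a generator. The last assertion follows from Lemma \ref{lem:cover}.
\end{proof}

Now let $\Ac$ realize $\OM$. Let $n_e=\nabla a_e$, and let
\[
U=\{z\in\CC^d\mid a_e(z)\ne0\text{ for all }e\ge1\}
\]
be the complement of the decone. We need a Morse function with prescribed normal derivative near the real hyperplanes.

\begin{lemma}\label{lem:h}
There are $\delta>0$ and a tame Morse function $h$ on $\RR^d$ such that $h-|x|^2/2$ and all its derivatives are bounded, and
\[
n_e\cdot\nabla h=-a_e\quad\text{wherever }|a_e|<3\delta.
\]
\end{lemma}

\begin{proof}
For a flat $X$ of the affine arrangement, let $\pi_X$ be the orthogonal projection, and put $h_X=h\circ\pi_X-\dist(\cdot,X)^2/2$. Start with $h=|x|^2/2$. Suppose that for all flats $X'$ of dimension less than $j$, the function $h|_{X'}$ is Morse and $h=h_{X'}$ on the $\varepsilon$-neighborhood of $X'$.

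Let $\dim X=j$. Critical points of $h|_X$ near a proper subflat lie on that subflat and are nondegenerate. The other critical points form a compact set disjoint from all other flats of dimension at most $j$. Add a small generic linear function times a tame cutoff supported near this set. After decreasing $\varepsilon$, the hypothesis still holds and all these $h|_X$ are Morse.

By Pythagoras, $h_X=h$ on the $\varepsilon$-neighborhood of each proper subflat of $X$. Choose $\varepsilon'<\varepsilon$ so small that the $2\varepsilon'$-neighborhoods of any two flats meet only within distance $\varepsilon$ of their intersection, and are disjoint if the flats are disjoint. Replace $h$ by
\[
h+\sum_{\dim X=j}\chi_X\,(h_X-h),
\]
where $\chi_X$ is a tame cutoff function of $\dist(\cdot,X)$, equal to $1$ up to $\varepsilon'$ and to $0$ from $2\varepsilon'$ on. On the $\varepsilon'$-neighborhood of a flat of dimension at most $j$, the terms belonging to other flats vanish. So the hypothesis now holds for $j+1$. The boundedness condition persists, since $|x|^2-|\pi_Xx|^2$ depends only on $x-\pi_Xx$.

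After the step $j=d$, the function $h$ is Morse. The identity $h=h_X$ near each hyperplane $X$ gives the stated normal derivative.
\end{proof}

\begin{theorem}\label{thm:U}
For well separated levels, the Stein domain of $U$ is Weinstein deformation equivalent to $W(N(\Ac))$. The class $\nu_e$ corresponds to the class of the cocycle of branches of $\arg a_e/2\pi$ given in \eqref{eq:arg} below.
\end{theorem}

\begin{proof}
We construct a plurisubharmonic function whose symplectic form has exactly the charts \eqref{eq:glue}, and whose Liouville form is close to \eqref{eq:lambda}.

\textbf{Step 1: the base.} Take $h$ and $\delta$ from Lemma \ref{lem:h}. We may assume that $r_1<\delta$ and that all vertices of the arrangement of walls $\{a_e=\pm r_e\}$ lie in the interior of $N(\Ac)$. Let $B\supseteq N(\Ac)$ be a round ball about the origin such that $x\cdot\nabla h\ge|x|^2/2$ outside its interior.

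Then $W(N(\Ac))$ and $W(B)$ are deformation equivalent. Indeed, choose an admissible field on $N(\Ac)$, and approximate $N(\Ac)$ from inside by a smooth convex body which contains all zeros and vertices and on which the field remains admissible. A core domain over this body is also one over $N(\Ac)$. Now deform the body to $B$ through smooth convex bodies containing the vertices in their interior. Every nonempty intersection of the hyperplanes $a_e=\pm r_e$ contains a vertex, so it is transverse to all these boundaries. By Ehresmann's argument the wall systems are isomorphic, and Theorem \ref{thm:invariance} applies.

Let $h''$ be the Hessian, and for large $\kappa$ put
\[
\eta=\bigl(1+(1+h'')/\kappa\bigr)^{-1}\nabla h,\qquad
\xi=\eta/\kappa=(\kappa+1+h'')^{-1}\nabla h.
\]
Where $|a_e|<3\delta$ we have $h''n_e=-n_e$, and hence $\eta a_e=-a_e$. So $\eta$ is admissible on $B$, and all its backward orbits in $\RR^d$ enter $B$. It depends smoothly on $1/\kappa$, including at $0$. By the uniformity in Lemma \ref{lem:blowup}, we can fix $\kappa$ which exceeds the bound $\kappa_0$ for this family and satisfies $|h''|\le(\kappa+1)/4$.

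For this field, $H_e=\{a_e=0\}$ and $\tau_e=\log(r_e/|a_e|)$. Thus $G_e=\sgn(a_e)|r_e/a_e|^\kappa$ near $H_e$. The same formulas for $\tau_e$ and $G_e$ define $(Y,\lambda)$ over all of $\RR^d$.

\textbf{Step 2: the potential.} Let $\chi\ge0$ be a tame smooth cutoff, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. For $c_e>0$ put
\[
\psi_e(u+iv)=c_e\,\chi(u)\,(u^2+v^2)^{-\kappa/2},\qquad
\wt G_e(u)=-\frac12\frac{d}{du}\int_\RR\psi_e(u+iv)\,dv.
\]
The integral is a positive multiple of $\chi(u)|u|^{1-\kappa}$. Choose $c_e$ so that $\wt G_e(u)=\sgn(u)|r_e/u|^\kappa$ for $0<|u|\le\delta$. We regard $\wt G_e$ as a function of $x$ through $u=a_e(x)$. Then $G_e-\wt G_e$ extends smoothly to $\RR^d$.

Writing $z=x+iy$, define on $U$
\[
\phi=K\Bigl(\frac{|y|^2}2+\frac{h(x)}{\kappa+1}\Bigr)+\sum_e\psi_e(a_e(z)),
\qquad\lambda_\phi=\phi_x\cdot dy-\phi_y\cdot dx.
\]
Then $d\lambda_\phi=\sum A_{ij}\,dx_i\wedge dy_j$ with
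\[
A=K\Bigl(1+\frac{h''}{\kappa+1}\Bigr)+\sum_e(\Delta\psi_e)\,n_en_e^{\mathsf t}.
\]
The Laplacian $\Delta\psi_e$ is positive for $|u|\le\delta$ and bounded for $|u|\ge\delta$. Hence $A\ge K/2$ for large $K$. Then $\phi$ is tame, exhausting and strictly plurisubharmonic, and its K\"ahler metric is at least $K/2$ times the Euclidean one. By Lemma \ref{lem:tame}, we may use $\phi$ to define the Stein domain of $U$.

\textbf{Step 3: the charts.} For $T\in\Tc$ let
\[
U_T=\{x+iy\mid T_e\,n_e\cdot y>0\text{ whenever }a_e(x)=0\}.
\]
These open sets cover $U$: a point $x+iy$ lies in $U_T$ if $T$ is the chamber reached by moving slightly from $x$ in a generic direction close to $y$. The intersection $U_T\cap U_{T'}$ is the part of $U_T$ over the complement of $H_{S(T,T')}$. On $U_T$ there is a branch $\arg^T_e$ of $\arg a_e$ with $|\arg_e^T-T_e\pi/2|<\pi$, and
\begin{equation}\label{eq:arg}
\arg_e^T-\arg_e^{T'}=2\pi\,\nu_e(T,T').
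\end{equation}

The function $g_e^\pm(u+iv)=\int_{\pm\infty}^v\Delta\psi_e(u+it)\,dt$ is smooth off the ray $\mp i[0,\infty)$. For $u\ne0$ it satisfies $g_e^+-g_e^-=2\wt G_e'(u)$. On $U_T$ put
\[
\wt p_T=K\Bigl(1+\frac{h''}{\kappa+1}\Bigr)y+\sum_eg_e^{T_e}(a_e(z))\,n_e,
\qquad p_T=\wt p_T+\sum_eT_e\,d(G_e-\wt G_e).
\]
Then $d\lambda_\phi=\sum_i dx_i\wedge d(p_T)_i$, and the functions $p_T$ are related by \eqref{eq:glue}.

We claim that $(x,p_T):U_T\to\RR^d\times\RR^d$ is a diffeomorphism. For fixed $x$, the variable $y$ ranges over an open convex cone. This cone contains $x_T-x$ for any point $x_T$ of the chamber $T$, so it is nonempty. Since $\partial p_T/\partial y=A$, we have
\[
(p_T(y)-p_T(y_0))\cdot(y-y_0)\ge\tfrac K2|y-y_0|^2.
\]
So $y\mapsto p_T$ is an injective local diffeomorphism which tends to infinity with $y$. Suppose that $y$ tends to a boundary point of the cone. Then $v=n_e\cdot y\to0$ for some $e$ with $a_e(x)=0$. Its contribution
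\[
\bigl(g_e^{T_e}(iv)-g_e^{T_e}(iv_0)\bigr)(v-v_0),\qquad v_0=n_e\cdot y_0,
\]
to the left hand side tends to $+\infty$, while all other contributions are bounded below. So the map is proper, hence onto. This proves the claim and identifies $U$ symplectically with $Y$.

\textbf{Step 4: the Liouville forms.} Put $\wt b_e=\xi\wt G_e-\wt G_e$. Substituting $p_T$ in \eqref{eq:lambda} gives
\[
\lambda=-\wt p_T\cdot dx+d\Bigl(\wt p_T\cdot\xi-\sum_eT_e\wt b_e\Bigr).
\]
By the choice of $\xi$, the terms containing $K$ add up to $K\bigl(\frac{\nabla h\cdot dy}{\kappa+1}-y\cdot dx\bigr)$, exactly as in $\lambda_\phi$. Since $\xi a_e=-a_e/\kappa$ for $|a_e|<3\delta$, we obtain $\lambda_\phi-\lambda=\sum_ea_e^*\beta_e$ with
\[
\beta_e=\partial_u\psi_e\,dv-\partial_v\psi_e\,du+g_e^\pm\,du+d\bigl(ug_e^\pm/\kappa\pm\wt b_e\bigr).
\]
This form is independent of the sign and of $K$. It vanishes for $|u|>2\delta$ and is bounded for $\delta\le|u|\le2\delta$.

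It also vanishes for $|u|<\delta$. There $\wt b_e=0$, and $g_e^\pm$ is homogeneous of degree $-\kappa-1$. Euler's identity gives
\[
g_e^\pm\,du+d(ug_e^\pm/\kappa)=\frac{\Delta\psi_e}{\kappa}(u\,dv-v\,du)=\partial_v\psi_e\,du-\partial_u\psi_e\,dv.
\]

Thus the Liouville fields $\nabla\phi$ and $Z$ differ only where $\delta\le|a_e(x)|\le2\delta$ for some $e$. On this closed set $|\xi|$ has a positive lower bound. In the K\"ahler metric we therefore have there
\[
|Z|\ge c\sqrt K,\qquad|Z-\nabla\phi|\le c'/\sqrt K,
\]
with $c,c'>0$ independent of $K$. For large $K$, it follows that $|Z-\nabla\phi|\le|\nabla\phi|/2$ everywhere, and that the two fields agree near their zeros. In particular $\phi$ is Morse, and it is Lyapunov for every convex combination of the two fields.

So $(1-t)\lambda_\phi+t\lambda$ is a Weinstein homotopy on a large sublevel set of $\phi$. The backward flow of $Z$ carries this set to a core domain over $B$, rescaling $\lambda$ by a constant. Together with Step 1 and \eqref{eq:arg}, this proves the theorem.
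\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Ac$ be any essential real arrangement with oriented matroid $\OM$, and let $m$ be any positive multiplicities. Then the closed Milnor fiber $\overline\Ff$ is Stein deformation equivalent to $\Wf(\OM,m)$, equivariantly with respect to the monodromies.
\end{theorem}

\begin{proof}
The map $w\mapsto w/\alpha_0(w)$ identifies the quotient of $\Ff$ by the monodromy with $U$. The points of $\Ff$ over $z\in U_T$ are $t_j\cdot(1,z)$ for $j\in\ZZ/|m|$, where
\[
t_j=\Bigl|\prod_{e\ge1}a_e(z)^{m_e}\Bigr|^{-1/|m|}
\exp\Bigl(\frac{i}{|m|}\Bigl(2\pi j-\sum_{e\ge1}m_e\arg_e^T(z)\Bigr)\Bigr).
\]
By \eqref{eq:arg}, these sheets are glued as in Definition \ref{def:fiber}, and the monodromy is $j\mapsto j+1$.

The function $|w|^2$ descends to a semialgebraic, exhausting, strictly plurisubharmonic function on $U$. So the quotient of $\overline\Ff$ is the Stein domain of $U$. By Theorem \ref{thm:U}, Proposition \ref{prop:linear} and Theorem \ref{thm:invariance}, it is Weinstein deformation equivalent to $W(N(\OM))$, compatibly with the classes $\nu_e$. Theorem \ref{thm:CE} gives a Stein deformation, which we pull back to the cover.
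\end{proof}

\begin{corollary}\label{cor:main}
Let $\Ac$ and $\Ac'$ be essential real arrangements with the same oriented matroid and the same multiplicities. Then:
\begin{enumerate}[(i)]
\item $\overline\Ff$ and $\overline\Ff{}'$ are equivariantly Stein deformation equivalent;
\item $\Ff$ and $\Ff'$, with the Liouville forms induced from $\CC^{d+1}$, are equivariantly exact symplectomorphic;
\item $\partial\overline\Ff$ and $\partial\overline\Ff{}'$ are equivariantly contactomorphic;
\item there is a $\CC^\times$-equivariant diffeomorphism $\Psi:\Xf\to\Xf'$ with $Q'\circ\Psi=Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main}. Alternatively, compare $N(\Ac)$ and $N(\Ac')$ by Lemma \ref{lem:birch} in the proof of that theorem; this avoids smoothing theory.

The Liouville field of $\Ff$ grows at most linearly and has no zeros outside $\overline\Ff$. So $\Ff$ is the completion of $\overline\Ff$. A homotopy of Liouville domains induces an exact symplectomorphism of the completions \cite[Prop.~11.8]{CE}, and a contactomorphism of the boundaries by Gray's theorem. Both arise from isotopies, so we may construct them on the quotients and lift. This proves (ii) and (iii).

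Finally, $(w,t)\mapsto tw$ identifies $\Xf$ with $\Ff\times_{\ZZ/|m|}\CC^\times$, and $Q$ with $t^{|m|}$. So (iv) follows from (ii).
\end{proof}

\begin{example}
For $Q=xy(x-y)$, the wall system is an interval with two disjoint slabs. There are three charts, and they glue to a plane with two punctures. The Stein Milnor fiber is the triple cover of a pair of pants given by $\nu_1+\nu_2$. It is a torus with three holes, and it retracts to the wedge of four circles computed in \cite{MY}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Corollary \ref{cor:main} is sharp in two respects. First, Stein deformation cannot be replaced by biholomorphism. The arrangements $xy(x-y)(x-ty)$ with $t>1$ have the same oriented matroid, but the quotients of their Milnor fibers by the monodromy are four-punctured spheres with varying cross ratio. Second, the oriented matroid cannot be replaced by the underlying matroid. There are real line arrangements with isomorphic intersection lattices whose complements have different fundamental groups \cite{AGV}, so their Milnor fibers are not even equivariantly homotopy equivalent.

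The definition of $\Wf(\OM,m)$ uses the order of the ground set, including the choice of the element $0$. For realizable $\OM$, Theorem \ref{thm:main} shows that the result does not depend on this order. We have not proved this for non-realizable $\OM$.

\begin{problem}\hfill
\begin{enumerate}[1)]
\item Is the equivariant Stein deformation type of $\Wf(\OM,m)$ independent of the order for every oriented matroid?
\item Is there a non-realizable $\OM$ for which $\Wf(\OM,(1,\dots,1))$ is diffeomorphic to the closed Milnor fiber of a complex arrangement, but not Stein deformation equivalent to any such fiber?
\end{enumerate}
\end{problem}

\end{document}
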